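# A short proof of Gaudron's bounds in the rational case of the theory of linear forms in logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a commutative algebraic group over a number field, $H$ a connected algebraic subgroup, and $u$ a complex or ultrametric logarithm of an algebraic point of $G$. We give a short proof of Gaudron's lower bounds for the distance from $u$ to $\operatorname{Lie}(H)$, with all their parameters. It consists in estimating one determinant, in the same way in both cases. Apart from textbook material, it uses only Philippon's multiplicity estimate and Serre's projective embeddings. The sharper bound that Gaudron obtains for semi-abelian varieties comes out for every $G$.

*MSC:* 11J86 (11J61). *Keywords:* linear forms in logarithms, rational case, commutative algebraic group, interpolation determinant.

## Notation and conventions

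We write $t_G$ for the Lie algebra of an algebraic group $G$, and $|\tau|$ for the length of a multi-index $\tau$.

At a place $v$ of a number field $K$, the absolute value extends the usual real or $\ell$-adic one. The field $\mathbf C_v$ is the completed algebraic closure of $K_v$, and $n_v=[K_v:\mathbf Q_v]/[K:\mathbf Q]$. All norms $\|\cdot\|_v$ are maximum norms. Hermitian norms would only change the constants.

The absolute logarithmic Weil height is denoted by $h$. The Schmidt height $h(V)$ of a subspace $V\subset K^g$ is at least the Weil height of its Plücker vector. We shall use Cramer's rule in the following form.

> **(C)** If the Plücker coordinate $\pi_I$ of a subspace is nonzero, the subspace has a basis whose $I$-block is the identity matrix and whose other entries are of the form $\pm\pi_J/\pi_I$.

Cauchy's inequalities hold over every $\mathbf C_v$, and so does Schwarz's lemma. Write $|f|_R$ for the supremum of $|f|$ on $|\zeta|\le R$. If $f$ is analytic on this disc and has at least $m$ zeros in $|\zeta|\le\varrho<R$, then
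$$|f|_\varrho\le\Big(\frac{2\varrho}{R-\varrho}\Big)^m|f|_R .$$

## 1. Introduction

Let $G$ be a connected commutative algebraic group of dimension $g$ over a number field $k$. Let $u$ be a logarithm, at a place $v_0$, of a point $p\in G(k)$, and let $V\subset t_G$ be a $k$-subspace of codimension $t\ge1$. Lower bounds for the distance $\mathrm d(u,V)$ on such groups go back to Philippon and Waldschmidt [PW]. They were refined by Hirata-Kohno [Hi] and Gaudron [Ga1].

The *rational case* is the one where $V$ is the Lie algebra of an algebraic subgroup. For tori it is the classical theory of linear forms with integer coefficients, whose history is told in [Wa2]. For arbitrary $G$ it was treated by Gaudron [Ga2]. The simplest statement is the following.

**Theorem 1.1.** *Suppose that $V$ is the Lie algebra of an algebraic subgroup of $G$, and that no positive multiple of $p$ lies in a proper algebraic subgroup. Then*
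$$\log \mathrm d(u,V)\ge -c_0\max\{1,h(V)\}^{1+g/t}\max\{1,h(p)\}^{g/t},$$
*where $c_0$ depends only on $G$ (with its height and norm), $k$, $v_0$ and $\|u\|$.*

This is Théorème 1.1 of [Ga2], where the first exponent is $1+(g+1)/t$. Ballaÿ [Ba] has since generalized the results of [Ga2], using slope theory and a study of the periodic case. We do not pursue his extensions. Our purpose is a short proof of the precise theorems of [Ga2].

### 1.1. General data

Let $G=G_1\times\dots\times G_n$, where $G_i\subset\mathbf P^{N_i}$ is a connected commutative algebraic group of dimension $g_i$ over a number field $k_0$. Put $\rho_i=1$ if $G_i$ is linear and $\rho_i=2$ otherwise. Fix a basis of each $t_{G_i}$. These bases define the norms on $t_G$ and the heights of its subspaces.

Let $k\supset k_0$ be a number field of degree $D$ over $\mathbf Q$, and $v_0$ a place of $k$. Norms and distances without an index refer to $v_0$. The exponential map is defined on $t_G(\mathbf C_{v_0})$ if $v_0$ is archimedean, and on an open subgroup of it otherwise. Let $u=(u_1,\dots,u_n)$ be a vector such that
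$$p=(p_1,\dots,p_n)=\exp u\in G(k).$$
Let $H$ be a connected algebraic subgroup of $G_k$, of codimension $t\ge 1$. Put $V=t_H$ and $d=g-t$.

A *constant* depends only on the $G_i$, their embeddings, the chosen bases and the place of $k_0$ below $v_0$. The letter $c$ denotes a constant $\ge1$ which may change at each occurrence.

### 1.2. Results

**Theorem 1.2.** *There is a constant $c_1$ with the following property. Let $E\ge e$ be a real number and $a\ge D\max\{1,h(V)\}/\log E$ an integer. If $v_0$ is archimedean, put $\eta_i=(Ea\|u_i\|)^{\rho_i}$. If $v_0$ is ultrametric, put $\eta_i=0$ and assume $E\|u\|\le e$. Suppose that:*

> **(NP)** *$sp\notin G'(\overline k)$ for every integer $1\le s\le c_1a$ and every connected algebraic subgroup $G'$ of $G_{\overline k}$ with $t_{G'}+V\ne t_G$.*

*Then $u\notin V\otimes\mathbf C_{v_0}$ and $\log\mathrm d(u,V)\ge-c_1\,(a\log E)\,\Omega(E)$, where*
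$$\Omega(E)=\Big(1+\frac D{\log E}\log\Big(e+\frac D{\log E}\Big)\Big)^{1/t}\prod_{i=1}^n\Big(1+\frac{D\max_{0\le s\le c_1a}h(sp_i)+\eta_i}{a\log E}\Big)^{g_i/t}.$$

For archimedean $v_0$ this contains Théorème 1.2 of [Ga2]. There, the first term $1$ in $\Omega(E)$ is replaced by $a$ unless $G$ is semi-abelian. The ultrametric Théorème 1.3 of [Ga2] is contained in the next statement, which has weaker hypotheses and the same improvement.

**Corollary 1.3.** *Let $v_0$ be ultrametric. Let $r>1$ satisfy $r\|u\|\le1$, and let $a\ge D\max\{1,h(V)\}/\log r$ be an integer. Under* (NP),
$$\log\mathrm d(u,V)\ge-3c_1\,a\log(1+r)\,\Omega(r).$$

*Proof.* Take $E=er$. Then $\Omega(E)\le\Omega(r)$ and $\log E\le3\log(1+r)$. ∎

To deduce Theorem 1.1, take $n=1$, $E=e$ and $a=\lceil D\max\{1,h(V)\}\rceil$, and use the standard estimate $h(sp)\le cs^2\max\{1,h(p)\}$ for $s\ge1$. If $v_0$ lies above a prime $\ell$, first multiply $u$ by a power of $\ell$ so that $\|u\|\le1$.

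## 2. A few words on the proof

We keep the framework of [Ga2]. It comprises the extra factor $\mathbb G_a$, the Fel'dman–Matveev polynomials, and the idea of Philippon and Waldschmidt that a subgroup obstructing the multiplicity estimate also lowers the rank of the linear conditions. We also keep its main insight: an integral parametrization of $H$ removes the factorials from the denominators of Taylor coefficients. This change of variables goes back to Chudnovsky; see also [Bo] and [Ga1]. Three steps are done differently.

**Integrality.** In [Ga2], the control of denominators uniformly in $H$, credited there to Bost, uses sizes of formal subschemes, Néron models and a theorem of Raynaud. Now the subgroup $y=x^m$ of $\mathbb G_m^2$ has the integral parametrization $(1+z,(1+z)^m)$ simply because it is a homomorphic image of the fixed group $\mathbb G_m$. We show that this reason is general. Every $H$ is generated by images of three fixed groups: $\mathbb G_a$, $\mathbb G_m$, and a group $\Gamma$ that depends only on $G$ (§3.5).

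**The obstructing subgroup.** We do not optimize over all subgroups in advance. We raise the degrees as long as the evaluation map stays injective, and apply the multiplicity estimate one step further. The subgroup it returns is the one we need (§4.2). Vanishing degrees require no separate discussion.

**The transcendence argument.** We use an interpolation determinant, following Laurent [La] and Waldschmidt [Wa1], [Wa2]. Its columns have least possible total order of derivation, which plays the role of the filtration by order in the slope method. The determinant is then insensitive to the parametrization, and we may choose a different one at each place. This removes the absolute Siegel lemma and the height computation that it requires. The ordinary Schwarz lemma replaces both the complex and the ultrametric interpolation lemmas.

## 3. Preparations

### 3.1. Additional data

The objects attached to $G$ alone in this section are defined over a fixed finite extension of $k_0$, which we again call $k_0$. Put $K=kk_0$, so that $[K:\mathbf Q]\le cD$, and extend $v_0$ to $K$.

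The heights given by two embeddings of $G_i$ satisfy $h'\le c(1+h)$, because the identity map is given by homogeneous polynomials on finitely many open sets. Since $D\le a\log E$, a change of embeddings only affects $c_1$. For linear $G_i$ we take the obvious embedding of a product of copies of $\mathbb G_a$ and $\mathbb G_m$. Otherwise we take Serre's embedding [Se]. We place the origin at $(1:0:\dots:0)$, and write $Y_i$ for the vector of homogeneous coordinates near the origin whose first entry is $1$.

The exponential of $G_i$ at $v_0$ has an analytic vector $\Theta_i$ of homogeneous coordinates, as follows.

* If $v_0$ is archimedean, $\Theta_i$ is entire and
$$\big|\log\|\Theta_i(z)\|\big|\le c(1+\|z\|)^{\rho_i}.\tag{1}$$
This is clear for linear groups. In general the upper bound for $\|\Theta_i\|$ is in [Se]. The lower bound holds because the span of the coordinates contains a base-point-free system of theta functions of the abelian quotient. We put $\varepsilon=1$.
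* If $v_0$ is ultrametric, we take $\Theta_i=Y_i\circ\exp$. We fix $\varepsilon\in(0,1]$ such that these series converge, with $\|\Theta_i(z)\|=1$, for $\|z\|\le2\varepsilon$.

By quasi-compactness there are finitely many tuples $\mathcal A$ of bihomogeneous polynomials, with algebraic integer coefficients, such that for each $x\in G_i$ one of them gives homogeneous coordinates of the sum on a neighbourhood of $(x,0)$. We call it an *addition formula at $x$*.

Put $g_0=1$ and
$$\mathbf G=\mathbb G_a\times G,\qquad W=t_{\mathbb G_a}\oplus V,\qquad q=(1,p),\qquad\mathbf u=(1,u).$$
For $\mathbf D=(D_0,\dots,D_n)\in\mathbf N^{n+1}$, consider the polynomials $P(X_0;X_1,\dots,X_n)$ over $K$ of degree $\le D_0$ in the variable $X_0$ and homogeneous of degree $D_i$ in the coordinates $X_i$ of $\mathbf P^{N_i}$. Let $\mathcal E_{\mathbf D}$ be the space of these polynomials modulo those vanishing on $\mathbf G$. Since $g_i$ entries of $Y_i$ are algebraically independent,
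$$c^{-1}\prod_{i=0}^n(D_i+1)^{g_i}\le\dim\mathcal E_{\mathbf D}\le c^{D_0+\dots+D_n}.\tag{2}$$

We say that $P$ *vanishes to order $>T$ at $y$* if the function $w\mapsto P(y+\exp w)$ on $W$ has no Taylor term of degree $\le T$. This does not depend on the local homogeneous coordinates used to evaluate $P$.

### 3.2. Multiplicity estimate

For a connected algebraic subgroup $G'\subset\mathbf G$, put $\lambda(G')=\dim W/(W\cap t_{G'})$. When all $D_i\ge1$, let $\deg_{\mathbf D}G'$ be the degree, with respect to $\mathcal O(\mathbf D)$, of the closure of $G'$ in $\mathbf P^1\times\prod\mathbf P^{N_i}$. We use the following case of [Ph, Théorème 2.1].

**Theorem 3.1 (Philippon).** *Let $S,T,D_0,\dots,D_n$ be positive integers. Suppose that a nonzero $P\in\mathcal E_{\mathbf D}$ vanishes to order $>(g+1)T$ at $sq$ for $0\le s\le(g+1)S$. Then there is a connected algebraic subgroup $G'\ne\mathbf G$, defined over $\overline k$, such that*
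$$T^{\lambda(G')}\cdot\operatorname{card}\{sq\bmod G':0\le s\le S\}\cdot\deg_{\mathbf D}G'\le c\prod_{i=0}^nD_i^{g_i}.$$

The quantity $\deg_{\mathbf D}G'$ is a homogeneous polynomial of degree $\dim G'$ in $\mathbf D$. Its coefficients are nonnegative integers, and its degree in $D_i$ is at most $g_i$. If $G'$ projects onto $\mathbb G_a$, the coefficient of $D_0$ is $\dim G'$ times the degree of a general fibre, so some monomial contains $D_0$. Keeping only this monomial gives
$$\prod_{i=0}^nD_i^{g_i}\le\Big(\max_{i\ge1}D_i\Big)^{\operatorname{codim}G'}\deg_{\mathbf D}G'\qquad\text{if $G'$ projects onto }\mathbb G_a.\tag{3}$$

### 3.3. Rank of a linear system

The following count is that of [PW, §6].

**Lemma 3.2.** *Let $\mathbf D\in\mathbf N^{n+1}$, $\mathbf D'=\mathbf D+(1,\dots,1)$ and $T\ge1$. Let $G'$ be a connected algebraic subgroup of $\mathbf G$. Vanishing to order $>T$ at a point $y\in\mathbf G(\mathbf C_{v_0})$ imposes at most $cT^{\lambda(G')}\deg_{\mathbf D'}G'$ linear conditions on $\mathcal E_{\mathbf D}\otimes\mathbf C_{v_0}$.*

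*Proof.* Let $W'$ be a complement of $W\cap t_{G'}$ in $W$. For $w\in W'$ and $x\in\mathbf G$ near $0$, evaluate $P\big((y+\exp w)+x\big)$ by means of addition formulas at the $y_i$. Expand the result as $\sum_\tau P_\tau(x)w^\tau$. Each $P_\tau$ depends linearly on $P$, and is a polynomial of multidegree at most $c\mathbf D'$ in $x_0,Y_1(x),\dots,Y_n(x)$, for an integer constant $c$.

If $P_\tau$ vanishes on $G'$ for all $|\tau|\le T$, then $P$ vanishes to order $>T$ at $y$. There are at most $(T+1)^{\lambda(G')}$ such $\tau$.

On an irreducible projective variety, the restrictions of linear forms span a space of dimension at most the degree plus the dimension [Ha, Corollary 18.12]. Apply this to the Segre–Veronese embedding of multidegree $c\mathbf D'$. Each condition $P_\tau|_{G'}=0$ then amounts to at most $\deg_{c\mathbf D'}G'+\dim G'$ equations. By homogeneity this is at most a constant times $\deg_{\mathbf D'}G'$. ∎

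### 3.4. Polynomials on the affine line

Let $b\ge1$ be an integer and $\nu=\operatorname{lcm}(1,\dots,b)$, so that $\nu\le4^b$. For $j=mb+r$ with $0\le r<b$, the Fel'dman–Matveev polynomial
$$Q_j(X)=\binom Xb^m\binom Xr$$
has degree $j$.

**Lemma 3.3.**

1. *For $s\in\mathbf N$, we have $Q_j(s+\nu z)\in\mathbf Z[z]$.*
2. *For $z\in\mathbf C$, we have $|Q_j(z)|\le e^{j+b}(1+|z|/b)^j$.*
3. *For $z\in\mathbf C_\ell$, we have $|Q_j(z)|\le(2\max\{1,|z|\})^j$.*

*Proof.* For $1\le r\le b$,
$$\binom{\nu z}r=\frac{\nu z}r\prod_{0<i<r}\Big(\frac{\nu z}i-1\Big)\in\mathbf Z[z].$$
Vandermonde's identity gives the first assertion. The second follows from $|\binom zr|\le(1+|z|/b)^r\,b^r/r!$ and $b^r/r!\le e^b$, for $r\le b$. The third follows from $|r!|_\ell\ge2^{-r}$. ∎

### 3.5. Integral parametrizations of subgroups

By Chevalley's theorem there is an exact sequence
$$0\to\Lambda\to G\xrightarrow{\ \pi\ }A\to0,\qquad\Lambda=\mathbb G_a^{m_1}\times\mathbb G_m^{m_2},$$
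where $A$ is an abelian variety. Let $f_1,\dots,f_r$ be a $\mathbf Z$-basis of the ring $\operatorname{End}A$ of endomorphisms over $\overline{\mathbf Q}$.

The first lemma is Bertrand's uniform form of Poincaré reducibility [Be]. We prove it by Maschke's averaging argument.

**Lemma 3.4.** *There is an integer $N\ge1$ such that, for every abelian subvariety $B\subset A$, some $f\in\operatorname{End}A$ satisfies $f(A)\subset B$ and $f|_B=N$.*

*Proof.* The algebra $\operatorname{End}A\otimes\mathbf Q$ is semisimple. Let $(f_j^*)$ be the basis dual to $(f_j)$ for the trace form of its regular representation. Expansion in these two bases gives
$$\sum_jf_jf_j^*=1,\qquad\sum_jxf_j\otimes f_j^*=\sum_jf_j\otimes f_j^*x\quad\text{for all }x.$$
Choose $N$ such that every $Nf_j^*$ lies in $\operatorname{End}A$.

The right ideal $I=\{x:x(A)\subset B\}$ has torsion-free quotient, so there is a $\mathbf Z$-linear projector $\varpi:\operatorname{End}A\to I$. Put $f=\sum_j\varpi(f_j)\,Nf_j^*\in I$. For $x\in I$,
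$$fx=N\sum_j\varpi(xf_j)f_j^*=N\sum_jxf_jf_j^*=Nx.$$
By Poincaré's theorem, some $x\in I$ has image $B$. ∎

Consider the algebraic group
$$\{(y,x_1,\dots,x_r)\in A\times G^r:\ \pi(x_j)=f_j(y)\text{ for all }j\}.$$
Its first projection $\sigma$ maps it onto $A$. Let $\Gamma$ be a connected subgroup over $\overline{\mathbf Q}$, of least dimension, such that $\sigma(\Gamma)=A$. For $f=\sum a_jf_j\in\operatorname{End}A$, define the homomorphism
$$\tilde f=\sum a_jx_j:\Gamma\to G.$$
It satisfies $\pi\tilde f=f\sigma$.

**Lemma 3.5.** *If $f(A)\subset\pi(H)$, then $\tilde f(\Gamma)\subset H$.*

*Proof.* We have $\tilde f(\Gamma)\subset H+\Lambda$. Put $\Gamma'=\tilde f^{-1}(H)$. Then $\Gamma/\Gamma'$ embeds in the linear group $(H+\Lambda)/H$. Its quotient $A/\sigma(\Gamma')$ is therefore a linear abelian variety, hence zero. So the identity component of $\Gamma'$ maps onto $A$, and $\Gamma'=\Gamma$ by minimality. ∎

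**Proposition 3.6.** *There are numbers $c_v\ge1$, depending only on the fixed data and on the place of $\mathbf Q$ below $v$, and equal to $1$ above all but finitely many primes, with the following property.*

*Let $v$ be a place of $K$, let $w_1,\dots,w_d\in V\otimes K$, and put $\kappa=\max\{1,\|w_1\|_v,\dots,\|w_d\|_v\}$. There is $\varphi_v\in H(K_v[[z_1,\dots,z_d]])$, with $\varphi_v(0)=0$ and differential $z\mapsto\sum z_jw_j$, such that every $Y_i\circ\varphi_v$ converges and has norm $\le1$ for $\|z\|_v<(c_v\kappa)^{-1}$.*

*Proof.* Above any given place of $\mathbf Q$, the map $\exp(\sum z_jw_j)$ will do for a suitable $c_v$, because the series $Y_i\circ\exp$ converge near $0$. It remains to obtain $c_v=1$ outside a finite set of primes independent of $H$ and $K$.

Fix a $k_0$-linear map $\iota:t_G\to t_\Gamma$ with $N\,d\sigma\circ\iota=d\pi$. After inverting a fixed integer in $\mathcal O_{k_0}$, we may assume the following.

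* $G$ and $\Gamma$ extend to smooth group schemes, and the homomorphisms $x_j:\Gamma\to G$ and $\Lambda\to G$ extend. Hence so does *every* $\tilde f$.
* The $Y_i$ are regular along the zero section, and the fixed basis of $t_G$ is a basis of the integral Lie algebra.
* The map $\iota$ is integral, and a vector of $t_\Lambda$ is integral as soon as it is integral in $t_G$.

Let $v$ be a finite place not dividing that integer. Call a vector *integrable* if it is $\gamma'(0)$ for an $\mathcal O_v[[z]]$-point $\gamma$ of the model of $G$, with $\gamma(0)=0$, that lies in $H(K_v[[z]])$. By the group law, sums of integrable vectors are integrable. We claim that every $w\in V\otimes K_v$ with $\|w\|_v\le1$ is integrable.

Suppose first that $w\in t_\Lambda$. The identity component of $H\cap\Lambda$ is the product of a vector subspace and a subtorus. The additive component $w'$ of $w$ is tangent to $z\mapsto zw'$. The cocharacter lattice of the subtorus is a direct summand of $\mathbf Z^{m_2}$; let $(\chi_j)$ be a basis of it. The toric component of $w$ is then $\sum a_j\chi_j$ with $a_j\in\mathcal O_v$, and it is tangent to $z\mapsto\prod\chi_j(1+a_jz)$. So $w$ is integrable.

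For general $w$, take $f$ as in Lemma 3.4 with $B=\pi(H)$. By smoothness, the integral vector $\iota w$ is tangent to an integral formal curve in $\Gamma$. The image of this curve under $\tilde f$ lies in $H$ by Lemma 3.5. So $w''=d\tilde f(\iota w)$ is integrable. Moreover
$$d\pi(w'')=N^{-1}df(d\pi(w))=d\pi(w).$$
The first case applies to $w-w''$, and the claim follows.

Finally, choose $\mu\in K_v$ with $|\mu|_v=\kappa$, and curves $\gamma_j$ as above tangent to $w_j/\mu$. Put $\varphi_v(z)=\gamma_1(\mu z_1)+\dots+\gamma_d(\mu z_d)$. The entries of $Y_i\circ\varphi_v$ lie in $\mathcal O_v[[\mu z_1,\dots,\mu z_d]]$. ∎

## 4. Proof of Theorem 1.2

We construct a determinant $\Delta\in K^\times$ and bound $|\Delta|$ from below by the product formula. We then show that $|\Delta|$ would be smaller than this bound if $u$ were too close to $V$.

If $v_0$ lies above a prime $\ell$, we first multiply $u$ and $p$ by a fixed power of $\ell$, so as to have $3E\|u\|\le\varepsilon$. This does not increase $\mathrm d(u,V)$, and it only multiplies $c_1$ by that power.

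### 4.1. Choice of parameters

Let $C$ be a sufficiently large integer constant. *The constants $c$ below do not depend on $C$.* Put
$$\omega=a\log E,\qquad S_0=Ca,\qquad S=C^2a,\qquad S_1=(g+1)S,$$
$$\beta=1+\frac D{\log E}\log\Big(e+\frac D{\log E}\Big),\qquad\alpha_i=1+\frac{D\max_{0\le s\le S_1}h(sp_i)+\eta_i}\omega,$$
$$T=\Big\lceil C^{4g+3}\Big(\beta\prod_{i=1}^n\alpha_i^{g_i}\Big)^{1/t}\Big\rceil,\qquad T_1=(g+1)T,\qquad M=T\omega\log C.$$
Recall that $\omega\ge D\max\{1,h(V)\}$. Using (NP) only for $s\le S$, we shall prove that
$$\mathrm d(u,V)\ge\delta:=e^{-CT\omega}.\tag{4}$$
This gives the theorem with $c_1=2C^{4g+4}$.

The degrees will be taken in the box
$$0\le D_0\le\frac{Ta}\beta,\qquad0\le D_i\le\frac T{C^4\alpha_i}\quad(1\le i\le n).\tag{5}$$
For such degrees, and for $1\le i\le n$ and $0\le s\le S_1$, we have
$$D_0\Big(\log E+D\log\Big(e+\frac D{\log E}\Big)\Big)\le T\omega,\qquad C^4D_i\big(D+Dh(sp_i)+\eta_i\big)\le T\omega.\tag{6}$$

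### 4.2. Choice of the degrees and of a subgroup

**Proposition 4.1.** *There is an integer point $\mathbf D$ in the box (5) such that, with $L=\dim\mathcal E_{\mathbf D}$:*

*(i) no nonzero element of $\mathcal E_{\mathbf D}$ vanishes to order $>T_1$ at all the points $sq$, $0\le s\le S_1$;*

*(ii) vanishing to order $>T_1+T$ at any one point of $\mathbf G(\mathbf C_{v_0})$ imposes at most $cL/S$ linear conditions on $\mathcal E_{\mathbf D}\otimes\mathbf C_{v_0}$.*

*Proof.* Property (i) holds for $\mathbf D=0$. It fails at the largest integer point of the box. Indeed, it involves at most $cST^{g+1-t}$ linear equations, while by (2) the dimension at that point is at least
$$c^{-1}\,\frac{Ta}\beta\prod_{i=1}^n\Big(\frac T{C^4\alpha_i}\Big)^{g_i}\ge c^{-1}C\,ST^{g+1-t}.$$

Choose $\mathbf D$ maximal, for the product order, among the points of the box satisfying (i). Then (i) fails when a suitable coordinate is increased by $1$. Multiplying by first homogeneous coordinates, we see that it also fails for $\mathbf D'=\mathbf D+(1,\dots,1)$. Theorem 3.1 and (2) give a connected subgroup $G'\ne\mathbf G$ such that, with $\lambda=\lambda(G')$,
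$$T^\lambda\operatorname{card}\{sq\bmod G':0\le s\le S\}\,\deg_{\mathbf D'}G'\le c\prod_{i=0}^n(D_i+1)^{g_i}\le cL.\tag{7}$$

Suppose that $sq\in G'$ for some $1\le s\le S$. Since $sq=(s,sp)$, the group $G'$ projects onto $\mathbb G_a$. Its projection to $G$ contains $sp$, so (NP) gives $t_{G'}+W=t_{\mathbf G}$. Thus $\lambda=\operatorname{codim}G'\ge1$. Now (3) and (7) yield
$$T\le c\max_{i\ge1}(D_i+1)\le2cT/C^4,$$
which is false for large $C$.

The cardinality in (7) is therefore $S+1$. Hence $T^\lambda\deg_{\mathbf D'}G'\le cL/S$, and (ii) follows from Lemma 3.2. ∎

We fix this $\mathbf D$. By (2) and (6), $\log L\le cM/D$.

### 4.3. Construction of the determinant

Take $b=\lceil\omega/D\rceil\le2\omega/D$ in §3.4. Choose a basis $P_1,\dots,P_L$ of $\mathcal E_{\mathbf D}$ in which each element is a product of some $Q_j(X_0)$, $j\le D_0$, with a monomial in $X_1,\dots,X_n$.

Let $w_1,\dots,w_d$ be a basis of $V$ given by (C). Complete it to a basis of $W$ by $w_0=(\nu,0)$. The numbers $\kappa_v=\max\{1,\|w_0\|_v,\dots,\|w_d\|_v\}$ satisfy
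$$\sum_vn_v\log\kappa_v\le h(V)+\log\nu\le c\,\omega/D.\tag{8}$$

For $0\le s\le S_1$, let $\xi_{s,i}\in K^{N_i+1}$ be homogeneous coordinates of $sp_i$, one of which equals $1$. Let $\mathcal A_{s,i}$ be an addition formula at $sp_i$. For $P\in\mathcal E_{\mathbf D}$ and $x$ near the origin of $\mathbf G$, put
$$P^{[s]}(x)=P\Big(s+x_0;\ \big(\mathcal A_{s,i}(\xi_{s,i},Y_i(x))\big)_{1\le i\le n}\Big).$$
Define $K$-linear forms $J_{s,\tau}$ on $\mathcal E_{\mathbf D}$ by the formal expansion
$$P^{[s]}\big(\exp(z_0w_0+\dots+z_dw_d)\big)=\sum_{\tau\in\mathbf N^{d+1}}J_{s,\tau}(P)\,z^\tau.$$

By Proposition 4.1(i), the forms with $s\le S_1$ and $|\tau|\le T_1$ span the dual of $\mathcal E_{\mathbf D}$. Extract from them a basis, indexed by a set $\mathcal I$, for which $\sum_{(s,\tau)\in\mathcal I}|\tau|$ is *minimal*. Put
$$\Delta=\det\big(J_{s,\tau}(P_m)\big)_{1\le m\le L,\ (s,\tau)\in\mathcal I}\in K^\times.$$

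**Lemma 4.2.** *The determinant $\Delta$ is unchanged if we add to each $J_{s,\tau}$, $(s,\tau)\in\mathcal I$, a linear combination of the $J_{s,\tau'}$ with $|\tau'|<|\tau|$, with coefficients in any extension of $K$.*

*Proof.* Expand by multilinearity. Every new term involves $L$ forms of smaller total order, and these are linearly dependent. ∎

### 4.4. Arithmetic estimate

**Proposition 4.3.** *We have $\log|\Delta|_{v_0}\ge-cLM$.*

*Proof.* Let $v$ be a place of $K$, and let $\varphi_v$ be given by Proposition 3.6. The formal exponential of $\mathbb G_a\times H$ is invertible, so
$$(\nu z_0,\varphi_v(z_1,\dots,z_d))=\exp\Big(\sum_{j=0}^d\psi_j(z)w_j\Big),\qquad\psi_j(z)=z_j+\text{terms of degree}\ge2.$$
By Lemma 4.2, we may compute $\Delta$ after replacing $J_{s,\tau}(P_m)$ by the coefficient of $z^\tau$ in $P_m^{[s]}(\nu z_0,\varphi_v)$.

We bound this function on the polydisc $\|z\|_v<(c_v\kappa_v)^{-1}$. Put $\epsilon_v=1$ if $v$ is archimedean and $\epsilon_v=0$ otherwise. On the polydisc,
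$$\|\mathcal A_{s,i}(\xi_{s,i},Y_i\circ\varphi_v)\|_v\le c^{\epsilon_v}\|\xi_{s,i}\|_v^{\,c}.$$
At a finite place, $|Q_j(s+\nu z_0)|_v\le1$ by Lemma 3.3. At an infinite place, $|\nu z_0|_v\le1$ and $(S_1+1)/b\le cC^2D/\log E$. So Lemma 3.3 and (6) give
$$\log|Q_j(s+\nu z_0)|_v\le b+cD_0(\log C)\log\Big(e+\frac D{\log E}\Big)\le\frac{cM}D.$$

By Cauchy's inequalities, every new entry of the column $(s,\tau)$ has absolute value at most $e^{B_{s,v}}$, where
$$B_{s,v}=T_1\log(c_v\kappa_v)+c\sum_{i=1}^nD_i\log\|\xi_{s,i}\|_v+\epsilon_v\frac{cM}D\ \ge0.$$
By (6) and (8), $\sum_vn_vB_{s,v}\le cM/D$ for each $s$. Therefore
$$\sum_{v\ne v_0}n_v\log|\Delta|_v\le\log L!+\sum_{(s,\tau)\in\mathcal I}\sum_vn_vB_{s,v}\le\frac{cLM}D.$$
Since $n_{v_0}\ge1/(cD)$, the product formula completes the proof. ∎

### 4.5. Analytic estimate

**Proposition 4.4.** *If $\mathrm d(u,V)<\delta$, then $\log|\Delta|_{v_0}\le-\frac12LCT\omega+cLM$.*

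*Proof.* Choose $\tilde u\in V\otimes\mathbf C_{v_0}$ with $\|u-\tilde u\|<\delta$, and put $\tilde{\mathbf u}=(1,\tilde u)\in W\otimes\mathbf C_{v_0}$. For $P\in\mathcal E_{\mathbf D}\otimes\mathbf C_{v_0}$ and $x=(x_0,\dots,x_n)\in t_{\mathbf G}(\mathbf C_{v_0})$, put
$$F_P(x)=P\big(x_0;\Theta_1(x_1),\dots,\Theta_n(x_n)\big)$$
wherever this is defined. Let $F_{P,\tau}(x)$ be the coefficient of $z^\tau$ in $F_P(x+\sum z_jw_j)$.

*Step 1: rewriting $\Delta$.* Near $x_i=0$ there is an analytic unit $\mu_{s,i}$ such that
$$\mathcal A_{s,i}\big(\xi_{s,i},Y_i(\exp x_i)\big)=\mu_{s,i}(x_i)\,\Theta_i(su_i+x_i).$$
Put $\mu_s=\prod_i\mu_{s,i}(0)^{D_i}$. Leibniz's rule and Lemma 4.2 give
$$\Delta=\det\big(\mu_sF_{P_m,\tau}(s\mathbf u)\big).\tag{9}$$
We have $\log\|\xi_{s,i}\|\le cDh(sp_i)$. We also have $-\log\|\Theta_i(su_i)\|\le c(1+C^4\eta_i)$, by (1) in the archimedean case and trivially otherwise. Hence $|\mu_s|\le e^{cM}$ by (6).

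*Step 2: growth.* Put $\varrho=S_1$ if $v_0$ is archimedean and $\varrho=1$ otherwise. Then $|s|\le\varrho$ for $0\le s\le S_1$. Put $R=3E\varrho$. As $\log R\le cM$, we have $R\delta\le\varepsilon/2$ for large $C$.

Let $P$ have coordinates of absolute value $\le1$ in the basis $(P_m)$. Consider the points $x=\zeta\mathbf u+y$ with $|\zeta|\le R$ and $\|y\|\le\varepsilon$. At these points the $\Theta_i$ are defined, since $R\|u\|\le\varepsilon$ in the ultrametric case. By §3.1 and Lemma 3.3,
$$\log\|\Theta_i(x_i)\|\le c(1+C^4\eta_i),$$
$$\log|Q_j(x_0)|\le b+cD_0(\log C)\Big(\log E+\log\Big(e+\frac D{\log E}\Big)\Big).$$
So $|F_P(x)|\le e^{cM}$ by (6). Since $\log\kappa_{v_0}\le c\omega$ by (8), Cauchy's inequalities give
$$|F_{P,\tau}(\zeta\mathbf u+y)|\le e^{cM}\qquad(|\tau|\le T_1,\ |\zeta|\le R,\ \|y\|\le\varepsilon/2).\tag{10}$$
In particular, all entries in (9) are at most $e^{cM}$.

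*Step 3: half of the rows are small.* Let $Z\subset\mathcal E_{\mathbf D}\otimes\mathbf C_{v_0}$ be the space of polynomials that vanish to order $>T_1+T$ at $\exp(s\tilde{\mathbf u})$ for $0\le s<S_0$. By Proposition 4.1(ii),
$$\operatorname{codim}Z\le cLS_0/S=cL/C\le L/2.$$
Apply (C) to a Plücker coordinate of $Z$ of largest absolute value. It shows that a change of basis of determinant $1$ replaces $\dim Z$ of the $P_m$ by elements of $Z$ with coordinates of absolute value $\le1$.

Let $P$ be one of these elements, and let $(s,\tau)\in\mathcal I$. By (10), the function $f(\zeta)=F_{P,\tau}(\zeta\tilde{\mathbf u})$ satisfies $|f|_R\le e^{cM}$. Because $\tilde{\mathbf u}$ lies in $W\otimes\mathbf C_{v_0}$, it has a zero of order at least $T$ at each of $0,\dots,S_0-1$. As $2\varrho/(R-\varrho)\le1/E$, Schwarz's lemma gives
$$|F_{P,\tau}(s\tilde{\mathbf u})|\le E^{-S_0T}e^{cM}=\delta e^{cM}.$$

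Next consider the function
$$\zeta\mapsto F_{P,\tau}\big(s\mathbf u+\zeta(\tilde{\mathbf u}-\mathbf u)\big)-F_{P,\tau}(s\mathbf u).$$
It vanishes at $0$, and by (10) it is bounded by $2e^{cM}$ for $|\zeta|\le\varepsilon/(2\delta)$. Its absolute value at $\zeta=s$ is therefore at most $4\varrho\delta e^{cM}/\varepsilon$. Since $\log\varrho\le cM$, we obtain
$$|\mu_sF_{P,\tau}(s\mathbf u)|\le\delta e^{cM}.$$

This bound holds on at least $L/2$ rows of the transformed matrix (9). Hence $|\Delta|\le L!\,\delta^{L/2}e^{cLM}$, which proves the proposition. ∎

### 4.6. End of the proof

If (4) were false, Propositions 4.3 and 4.4 would give
$$CT\omega\le cM=cT\omega\log C.$$
This is impossible for large $C$. So (4) holds, and Theorem 1.2 is proved. ∎
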